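\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\x}{\mathbf{x}}

\title{The spectral radius of planar and $K_{s,t}$ minor-free graphs\\ of given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mohar determined, up to an additive constant, how large the spectral radius of a planar graph of maximum degree $\Delta$ can be. We find this constant. For large $\Delta$ the spectral radius is less than $2+\sqrt{8\Delta-32}$, and for even $\Delta$ this is best possible up to $O(1/\Delta)$. The constant is the same on every fixed surface. For graphs with no $K_{s,t}$ minor, where $t\geq s\geq 2$ and $(s,t)\neq(2,3)$, we obtain a bound that is exactly sharp for infinitely many $\Delta$.
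\end{abstract}

\section{Introduction}
Let $G$ be a finite simple graph and let $\lambda_1(G)$ be the spectral radius of its adjacency matrix. For a class of graphs $\mathcal{G}$, let $\lambda(\mathcal{G},\Delta)$ be the supremum of $\lambda_1(G)$ over all $G\in\mathcal{G}$ of maximum degree at most $\Delta$. For trees this supremum is $2\sqrt{\Delta-1}$ (see \cite{Godsil}). Hayes \cite{Hayes} related the spectral radius to the mixing of Glauber dynamics. He proved a bound of the form $\sqrt{12\Delta}$ for the class $\mathcal{P}$ of planar graphs and raised the question of the best possible bound. Dvo\v{r}\'ak and Mohar \cite{DM} showed that
\begin{equation}\label{eq:DM}
\sqrt{8\Delta-16}\ \leq\ \lambda(\mathcal{P},\Delta)\ \leq\ \sqrt{8\Delta-16}+2\sqrt{3}.
\end{equation}
They also proved upper bounds of the form $\sqrt{8\Delta}+O_g(1)$ for graphs of Euler genus $g$. Their results leave the additive constant open, and we know of no later improvement to either side of \eqref{eq:DM}.

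Much more is known when the number of vertices is fixed instead of the maximum degree. Tait and Tobin \cite{TaitTobin} found the extremal planar graph of large order, and Liu, Ning, and Wang \cite{LNW} recently settled every order. Graphs with no $K_{s,t}$ minor were treated by Nikiforov \cite{Nikiforov}, Tait \cite{Tait}, and Zhai and Lin \cite{ZhaiLin}, and graphs on surfaces by Zhai, Fang, and Lin \cite{ZFL}. These theorems give no useful information once the order is much larger than $\Delta$.

In this paper we close the gap in \eqref{eq:DM} for large $\Delta$. Neither of its two bounds has the right constant. Write $\mathcal{M}_{s,t}$ for the class of graphs with no $K_{s,t}$ minor, $\mathcal{O}$ for the outerplanar graphs, and $\mathcal{S}_g$ for the graphs of Euler genus at most $g$. We prove three theorems.

\begin{theorem}\label{thm:planar}
For $\Delta$ large enough, every planar graph $G$ of maximum degree at most $\Delta$ satisfies
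\[
\lambda_1(G)<2+\sqrt{8\Delta-32}.
\]
For every even $\Delta\geq 6$ we have $\lambda(\mathcal{P},\Delta)\geq 2+\sqrt{8\Delta-32}-\frac{2}{\Delta-4}$.
\end{theorem}

\begin{theorem}\label{thm:Kst}
Let $t\geq s\geq 2$ and $(s,t)\neq(2,3)$. For $\Delta$ large enough, every $G\in\mathcal{M}_{s,t}$ of maximum degree at most $\Delta$ satisfies
\[
\lambda_1(G)<t-1+2\sqrt{(s-1)(\Delta-s-t+2)}.
\]
If moreover $s-1$ and $t$ both divide $\Delta-s-t+2$, then the right side equals $\lambda(\mathcal{M}_{s,t},\Delta)$.
\end{theorem}

\begin{theorem}\label{thm:asymptotic}
Fix $t\geq s\geq 2$ and $g\geq 0$. As $\Delta\to\infty$,
\begin{enumerate}[(a)]
\item $\lambda(\mathcal{M}_{s,t},\Delta)=2\sqrt{(s-1)\Delta}+t-1+O(\Delta^{-1/2})$,
\item $\lambda(\mathcal{O},\Delta)=2\sqrt{\Delta}+2+O(\Delta^{-1/2})$,
\item $\lambda(\mathcal{S}_g,\Delta)=\sqrt{8\Delta}+2+O(\Delta^{-1/2})$.
\end{enumerate}
\end{theorem}

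The spectral radius of an infinite graph of bounded degree is the supremum of the spectral radii of its finite subgraphs \cite{Mohar}. So the upper bounds extend to infinite graphs, with $\leq$ in place of $<$.

Our method comes from Tait \cite{Tait}. He uses the leading eigenvector and an edge bound for bipartite minor-free graphs to find $s-1$ vertices with large entries that dominate the graph. He shows that they form a clique by trading cheap edges for an expensive one, and he then observes that the rest of the graph has maximum degree at most $t-1$. When the degree is bounded there are no dominating vertices. Instead, a typical vertex has its own $s-1$ neighbors whose entries exceed its entry by a factor of order $\sqrt{\Delta}$, and we run Tait's argument at every scale of the eigenvector. To get an exact bound we also need a new counting step. It bounds the number of edges that do not fit this picture in terms of only those vertices at which the picture fails.

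Weighting the two ends of an oriented edge unequally is the device of \cite{Hayes,DM}. Our examples are layered, as is the example in \cite{DM}, but they also have edges inside the layers.

We have not estimated how large $\Delta$ must be. The inequality in Theorem \ref{thm:planar} fails at $\Delta=5$ for the icosahedron, and at $\Delta=6$ it is true and sharp.

\begin{problem}
Does the upper bound in Theorem \ref{thm:planar} hold for every $\Delta\geq 6$?
\end{problem}

\subsection{Notation and outline}
We write $e(G)$ for the number of edges of $G$ and $G[U]$ for the subgraph induced by $U$. The integers $t\geq s\geq 2$ are fixed, and we put
\[
p=s-1,\qquad D=\Delta-s-t+2,\qquad a=\sqrt{D/p},\qquad \lambda^*=t-1+2pa .
\]
Thus $\lambda^*$ is the bound in Theorem \ref{thm:Kst}. The letter $C$ denotes a constant depending only on $s$ and $t$, which may change from one occurrence to the next. In all upper bounds we assume that $\Delta$, and hence $a$, is large in terms of these constants.

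Section \ref{sec:structure} collects the facts about excluded minors that we use. Section \ref{sec:Kst} contains the main argument and proves Theorems \ref{thm:Kst} and \ref{thm:asymptotic}(a). Section \ref{sec:planar} treats planar and outerplanar graphs, and Section \ref{sec:surfaces} treats surfaces.

\section{Edge bounds for graphs with excluded minors}\label{sec:structure}
By a theorem of Mader \cite{Mader}, there is a constant $c=c(s,t)$ such that $e(H)\leq c|V(H)|$ for every $H\in\mathcal{M}_{s,t}$. For $s=t=3$ one may take $c=3$, by the characterization of graphs with no $K_{3,3}$ minor due to Wagner \cite{Wagner} and Hall \cite{Hall}. We also use the following bound of Thomason \cite[Theorem 2.2]{Thomason}; see also \cite[Lemma 2.1]{Tait}.

\begin{lemma}\label{lem:bipartite}
A bipartite graph in $\mathcal{M}_{s,t}$ with parts $K$ and $T$ has at most $C|K|+(s-1)|T|$ edges.
\end{lemma}

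If $d\geq s$, then $d\leq s(d-s+1)$. So if every vertex of $T$ has degree at least $s$, the graph has at most $C|K|$ edges. This is the form we will use.

The graphs that are nearly extremal for Theorem \ref{thm:Kst} have about $p+\frac{t-1}{2}$ edges per vertex. For $s\geq 6$ there are denser graphs in $\mathcal{M}_{s,t}$ \cite{KP}. The next lemma shows that large cliques limit this excess.

\begin{lemma}\label{lem:cliques}
If $H\in\mathcal{M}_{s,t}$ has $n$ vertices and at least $N$ cliques of size $s+t-1$, then
\[
e(H)\leq \Big(pt+\binom{t}{2}\Big)N+C(n-tN).
\]
\end{lemma}

\begin{proof}
Let $\beta=pt+\binom t2$ and $c'=\max\{cs,\beta\}$. If $n<p$, then $N=0$ and Mader's theorem applies. For $n\geq p$ we show by induction on $n$ that
\begin{equation}\label{eq:cliques}
e(H)\leq\binom p2+\beta N+c'(n-p-tN).
\end{equation}
This suffices, as $\binom p2\leq c'p$. The right side decreases with $N$, so we may assume that $N$ is the exact number of cliques of size $s+t-1$.

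Suppose $N=0$. Then \eqref{eq:cliques} is trivial for $n=p$, and for $n>p$ it follows from $cn\leq cs(n-p)$. So let $K$ be a clique of size $s+t-1$. If $V(H)=K$, then \eqref{eq:cliques} is an equality.

Otherwise let $Y$ be the vertex set of a component of $H-K$. If $Y$ had $s$ neighbors in $K$, then contracting $Y$ would give a $K_{s,t}$ with these neighbors as one side. Hence the neighbors of $Y$ lie in a set $K'\subseteq K$ of size $p$. The graphs $H[Y\cup K']$ and $H-Y$ are smaller than $H$ and share exactly $p$ vertices and $\binom p2$ edges. Each clique of size $s+t-1$ lies in exactly one of them. Adding their inequalities gives \eqref{eq:cliques}.
\end{proof}

\section{Graphs with no $K_{s,t}$ minor}\label{sec:Kst}
Throughout this section $G\in\mathcal{M}_{s,t}$ is connected and has maximum degree at most $\Delta$. Let $V$ be its vertex set, let $\lambda=\lambda_1(G)$, and let $\x$ be a positive eigenvector for $\lambda$. We call $\x_v$ the \emph{entry} of $v$, and for $U\subseteq V$ we write $\|U\|=\sum_{v\in U}\x_v^2$. The proof has four steps.
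\begin{enumerate}
\item We sort the edges into parent, sibling, and stray edges. The first two kinds contribute at most $\lambda^*$ to the Rayleigh quotient (Lemma \ref{lem:energy}).
\item We count the stray edges at each scale of $\x$ (Lemmas \ref{lem:irregular}--\ref{lem:lower}).
\item We deduce that the stray edges contribute very little (Proposition \ref{prop:main}).
\item We show that in an extremal graph this contribution is outweighed by the vertices with too few siblings.
\end{enumerate}

\begin{lemma}\label{lem:ratio}
There is a constant $C_0\geq1$ such that $\lambda\leq C_0a$, and $\x_u\leq C_0a\x_w$ whenever $u\sim w$.
\end{lemma}

\begin{proof}
Every subgraph of $G$ has a vertex of degree at most $2c$, so $G$ has an orientation with outdegrees at most $2c$. For an edge directed from $w$ to $u$ use $2\x_u\x_w\leq a\x_w^2+\x_u^2/a$. Summing over the edges gives $\lambda\leq 2ca+\Delta/a\leq C_0a$. The second claim follows from $\x_u\leq\sum_{v\sim w}\x_v=\lambda\x_w$.
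\end{proof}

Order $V$ by nonincreasing entry, breaking ties arbitrarily. The \emph{parents} of a vertex $w$ are the first $p$ of its earlier neighbors, or all of its earlier neighbors if there are fewer than $p$. Let $P(w)$ be the set of parents of $w$. Call $w$ \emph{good} if $|P(w)|=p$ and
\[
\tfrac12 a\x_w\leq \x_u\leq 2a\x_w\qquad\text{for all }u\in P(w).
\]
Otherwise $w$ is \emph{bad}, and we let $B$ be the set of bad vertices. The first vertex in the order is bad. Note that every neighbor of a good vertex $w$ has entry at most $2a\x_w$.

Two vertices are \emph{siblings} if they are good, adjacent, and have the same parents. A \emph{family} is a component of the graph formed by the good vertices and the edges between siblings. The members of a family have the same parents, so their entries differ by a factor of at most $4$. Let $\sigma(v)$ be the number of siblings of $v$. Then $\sigma(v)\leq t-1$, because every sibling of $v$ is adjacent to all $s$ vertices of $P(v)\cup\{v\}$.

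An edge is a \emph{parent edge} if one end is a parent of the other, a \emph{sibling edge} if its ends are siblings, and \emph{stray} otherwise. These three kinds are disjoint. In sums over stray edges $uw$, the vertex $u$ is always the earlier end.

\begin{lemma}\label{lem:energy}
We have
\[
(\lambda-\lambda^*)\|V\|\leq 2\sum_{uw\ \mathrm{stray}}\x_u\x_w-\frac a4\|B\|-\Big(1-\frac1a\Big)\sum_{v\in V}(t-1-\sigma(v))\x_v^2 .
\]
\end{lemma}

\begin{proof}
Start from $\lambda\|V\|=\sum_{uw\in E(G)}2\x_u\x_w$. For a sibling edge use $2\x_u\x_w\leq\x_u^2+\x_w^2$. For $u\in P(w)$ use
\begin{equation}\label{eq:parent}
2\x_u\x_w=a\x_w^2+\frac1a\x_u^2-\frac1a(\x_u-a\x_w)^2 .
\end{equation}
A vertex $v$ is a parent of at most $\Delta-|P(v)|-\sigma(v)$ vertices. Leaving aside the last term of \eqref{eq:parent}, the total coefficient of $\x_v^2$ is therefore at most
\[
a|P(v)|+\sigma(v)+\frac{\Delta-|P(v)|-\sigma(v)}{a}
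=\lambda^*-\Big(a-\frac1a\Big)(p-|P(v)|)-\Big(1-\frac1a\Big)(t-1-\sigma(v)).
\]
If $v$ is bad, then either $|P(v)|<p$, or $|\x_u-a\x_v|\geq a\x_v/2$ for some $u\in P(v)$. In both cases we save at least $\frac a4\x_v^2$.
\end{proof}

To bound the stray edges we choose a set $\Pi$ of good vertices at which $G$ looks like an extremal graph. Three choices are allowed.
\begin{enumerate}[(i)]
\item $\Pi=\emptyset$.
\item $s=t=3$, and $\Pi$ is the set of vertices with two siblings.
\item $\Pi$ is the union of the families that, together with their parents, form a clique of size $s+t-1$.
\end{enumerate}
Put $Z=V\setminus\Pi$. In each case every vertex of $\Pi$ has $p$ parents and $t-1$ siblings.

Call $U\subseteq V$ \emph{closed} if it contains the parents and siblings of each of its good vertices. For $\tau>0$, let $U_\tau$ consist of the bad vertices with entry at least $\tau$, and of all families that have a member with entry at least $\tau$. Then $U_\tau$ is closed, and
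\begin{equation}\label{eq:level}
\{v:\x_v\geq\tau\}\subseteq U_\tau\subseteq\{v:\x_v\geq\tau/4\}.
\end{equation}
Given a closed set $U$, call an edge \emph{regular} if it joins a vertex of $\Pi\cap U$ to one of its parents or siblings, and \emph{irregular} otherwise. Stray edges are irregular.

\begin{lemma}\label{lem:irregular}
Let $U$ be closed, and let $H\in\mathcal{M}_{s,t}$ contain $G[U]$ as a subgraph. Then $H$ has at most $C(|V(H)|-|\Pi\cap U|)$ irregular edges.
\end{lemma}

\begin{proof}
Let $n=|V(H)|$ and $k=|\Pi\cap U|$. The graph $G[U]$ has at least $(p+\frac{t-1}{2})k$ regular edges. So it is enough to show that $e(H)\leq(p+\frac{t-1}{2})k+C(n-k)$. In case (i) this is Mader's theorem, and in case (ii) it follows from $e(H)\leq 3n$.

In case (iii), $\Pi\cap U$ consists of $k/t$ families, and each gives a clique of size $s+t-1$ in $G[U]$. These cliques are distinct, since each family consists of the last $t$ vertices of its clique. Now apply Lemma \ref{lem:cliques}.
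\end{proof}

The next lemma is a version of Lemma \ref{lem:bipartite} in which the vertices of $\Pi$ cost nothing.

\begin{lemma}\label{lem:local}
Let $U$ be closed and let $X\subseteq V\setminus U$. Let $\mathcal{Y}$ be a collection of disjoint subsets of $V\setminus(U\cup X)$, each inducing a connected graph. For each $Y\in\mathcal{Y}$, let $R(Y)\subseteq U\cup X$ be a set of at least $s$ vertices, each of which has a neighbor in $Y$. Assume that
\begin{equation}\label{eq:star}
\text{no $R(Y)$ contains both a good vertex of $U$ and one of its parents.}\tag{$*$}
\end{equation}
Then $\sum_{Y\in\mathcal{Y}}|R(Y)|\leq C(|Z\cap U|+|X|)$.
\end{lemma}

\begin{proof}
Let $k=|Z\cap U|+|X|$. Start with $H=G[U\cup X]$ and examine the sets $Y$ one at a time. If $R(Y)$ contains two vertices that are not adjacent in the current graph $H$, add the edge between them and call $Y$ \emph{used}. This edge can be obtained by contracting $Y$ into one of its ends, so the final graph $H$ is a minor of $G$. By Lemma \ref{lem:irregular} it has at most $Ck$ irregular edges. The added edges are irregular, so at most $Ck$ sets are used.

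Consider $G[U\cup X]$ together with one new vertex for each used $Y$, joined to $R(Y)$. This graph is also a minor of $G$, and its new edges are irregular. Lemma \ref{lem:irregular} gives $\sum_{Y\text{ used}}|R(Y)|\leq Ck$.

Let $M$ be the set of vertices of $H$ that lie outside $\Pi\cap U$ or are incident with an irregular edge of $H$. Then $|M|\leq Ck$. We claim that $R(Y)\subseteq M$ for every unused $Y$.

Suppose instead that $v\in R(Y)\setminus M$. Then $v\in\Pi\cap U$, so we are in case (ii) or (iii). Since $Y$ is unused, $R(Y)$ is a clique of $H$. All edges of $H$ at $v$ are regular, so by \eqref{eq:star} the other vertices of $R(Y)$ are siblings of $v$. Choose $s$ vertices of $R(Y)$ and contract $Y$ in $G$. The chosen vertices are all adjacent to the contracted vertex and to the $s-1$ parents of $v$. In case (ii) this gives a $K_{3,3}$. In case (iii) they are also adjacent to the other $t-s$ members of their family, which gives a $K_{s,t}$. This contradiction proves the claim.

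Finally, contract the unused sets and apply Lemma \ref{lem:bipartite} to the edges joining each of them to $R(Y)$. We get $\sum_{Y\text{ unused}}|R(Y)|\leq C|M|\leq Ck$.
\end{proof}

We now estimate the two ends of the stray edges separately.

\begin{lemma}\label{lem:upper}
$\displaystyle\sum_{uw\ \mathrm{stray}}\x_u^2\leq C\|Z\|$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and put $U=U_{\tau/(2C_0)}$. We count the stray edges $uw$ with $\x_u\geq\tau$. By Lemma \ref{lem:irregular}, at most $C|Z\cap U|$ of them have $w\in U$.

Suppose $w\notin U$, so that $\x_w<\tau/(2C_0)$. Let $R(\{w\})$ be the set of neighbors of $w$ with entry at least $\tau$. Since $u$ is an earlier neighbor of $w$ that is not a parent, $w$ has $p$ parents and they all precede $u$. Hence $|R(\{w\})|\geq s$. By Lemma \ref{lem:ratio}, all entries in $R(\{w\})$ lie in $[\tau,a\tau/2)$, so \eqref{eq:star} holds. Lemma \ref{lem:local} with $X=\emptyset$ shows that there are at most $C|Z\cap U|$ edges of this second kind.

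By \eqref{eq:level}, the number of stray edges with $\x_u\geq\tau$ is thus at most $C|\{z\in Z:\x_z\geq\tau/(8C_0)\}|$. Multiply by $2\tau$ and integrate over $\tau>0$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\displaystyle\sum_{uw\ \mathrm{stray}}\x_w^2\leq C\big(\|B\|+a^{-2}\|Z\|\big)$.
\end{lemma}

\begin{proof}
Fix $\tau>0$, and let $E_\tau$ be the set of stray edges whose later end has entry in $[\tau,2\tau)$. Put $U=U_{a\tau/16}$, and let $W$ be the set of good vertices outside $U$ with entry at least $\tau$. The vertices of $W$ have entries below $a\tau/16$. So their parents have entries in $[a\tau/2,a^2\tau/8)$, and in particular lie in $U$.

Take a maximal matching among the edges of $E_\tau$ with both ends in $W$. The ends $y,y'$ of such an edge are not siblings, so $R(\{y,y'\})=P(y)\cup P(y')$ has at least $s$ elements. Any two entries in this set have ratio less than $a/4$, so \eqref{eq:star} holds. By Lemma \ref{lem:local}, the matching has at most $C|Z\cap U|$ edges. Let $X$ consist of the vertices of the matching, and of the bad vertices outside $U$ with entry at least $\tau$.

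Each edge of $E_\tau$ either lies inside $U\cup X$ or joins $W\setminus X$ to $U\cup X$. By Lemma \ref{lem:irregular} there are at most $C(|Z\cap U|+|X|)$ edges of the first kind. For each $y\in W\setminus X$ incident with an edge of $E_\tau$, put
\[
R(\{y\})=P(y)\cup\{v:vy\in E_\tau\}.
\]
This is a subset of $U\cup X$ with at least $s$ elements.

To check \eqref{eq:star}, suppose that $R(\{y\})$ contains a good vertex $v\in U$ and a parent $u$ of $v$. Then $a\x_v/2\leq\x_u\leq 2a\x_y$, so $\x_v\leq4\x_y$. Hence $v\notin P(y)$, and so $vy\in E_\tau$. Thus $\min\{\x_v,\x_y\}<2\tau$, which gives $\x_v<8\tau$. But \eqref{eq:level} gives $\x_v\geq a\tau/64$, a contradiction for large $a$.

Lemma \ref{lem:local} now bounds the number of edges of the second kind by $C(|Z\cap U|+|X|)$. Altogether,
\[
|E_\tau|\leq C\big(|\{v\in B:\x_v\geq\tau\}|+|\{z\in Z:\x_z\geq a\tau/64\}|\big).
\]
Multiply by $4\tau^2$ and sum over $\tau=2^j$ with $j\in\mathbb{Z}$. Since $\sum_{2^j\leq r}4^j\leq\frac43r^2$ for every $r>0$, the lemma follows.
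\end{proof}

\begin{proposition}\label{prop:main}
For each allowed choice of $\Pi$,
\[
(\lambda-\lambda^*)\|V\|\leq\frac Ca\|Z\|-\Big(1-\frac1a\Big)\sum_{v\in V}(t-1-\sigma(v))\x_v^2 .
\]
\end{proposition}

\begin{proof}
Let $C_1$ be a constant that works in both Lemma \ref{lem:upper} and Lemma \ref{lem:lower}. Summing the inequality $2\x_u\x_w\leq\frac{4C_1}{a}\x_u^2+\frac{a}{4C_1}\x_w^2$ over the stray edges gives
\[
2\sum_{uw\ \mathrm{stray}}\x_u\x_w\leq\frac a4\|B\|+\frac{4C_1^2+1}{a}\|Z\|.
\]
Substitute this into Lemma \ref{lem:energy}.
\end{proof}

Let $S$ be the set of vertices with fewer than $t-1$ siblings. It contains $B$, so it is nonempty. Proposition \ref{prop:main} gives $\lambda<\lambda^*$ as soon as $\|Z\|\leq C\|S\|$. For $s=t=3$ and choice (ii) we simply have $Z=S$. For $t\neq3$ we use extremality.

Call $G$ \emph{extremal} if no graph in $\mathcal{M}_{s,t}$ with maximum degree at most $\Delta$ and at most $|V|$ vertices has larger spectral radius. The next lemma adapts the edge trade of \cite[Lemma 4.2]{Tait} so that it respects the degree bound.

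\begin{lemma}\label{lem:clique}
If $G$ is extremal, then the parents of every good vertex form a clique.
\end{lemma}

\begin{proof}
Suppose that a good vertex $w$ has nonadjacent parents $u$ and $u'$. Delete $w$ and add the edge $uu'$. The new graph $G'$ is a minor of $G$, and no degree has increased. Let $A'$ be its adjacency matrix and let $\mathbf{y}$ be the restriction of $\x$ to $V\setminus\{w\}$. By the eigenvalue equation at $w$ and Lemma \ref{lem:ratio},
\[
\mathbf{y}^TA'\mathbf{y}-\lambda\mathbf{y}^T\mathbf{y}=2\x_u\x_{u'}-\lambda\x_w^2\geq\Big(\frac{a^2}{2}-C_0a\Big)\x_w^2>0 .
\]
So $\lambda_1(G')>\lambda$, a contradiction.
\end{proof}

The last step of the following proof is the one used for regular components in \cite{Nikiforov,Tait}.

\begin{lemma}\label{lem:family}
Let $G$ be extremal, let $t\neq3$, and choose $\Pi$ as in (iii). Then $\|Z\|\leq16t^2\|S\|$.
\end{lemma}

\begin{proof}
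Let $v$ be a good vertex with family $Q$ and parent set $P$. Suppose that no vertex of $S$ is within distance $2$ of $v$ in $Q$. We show that $Q$ is a copy of $K_t$, so that $v\in\Pi$ by Lemma \ref{lem:clique}. This is clear for $t=2$, so assume $t\geq4$. Neighborhoods below are taken in $Q$.

Let $y,y'\notin S$ be adjacent vertices of $Q$. Then $y'$ has at most one neighbor other than $y$ that is not adjacent to $y$. Indeed, otherwise contracting $yy'$ gives a vertex with $t$ neighbors in $Q$, and together with $P$ this yields a $K_{s,t}$.

Let $N$ be the set of the $t-1$ neighbors of $v$. If $N$ is a clique, then $Q=N\cup\{v\}$ and we are done. Otherwise take nonadjacent $w,w'\in N$ and put $N'=N\setminus\{w,w'\}$, which is nonempty. By the observation above, $w$ is adjacent to all of $N'$. So $w$ has exactly one neighbor $y$ outside $N\cup\{v\}$. Since $y$ is not adjacent to $v$, the observation applied to the edge $yw$ shows that $y$ is adjacent to all of $N'$.

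In the same way, $w'$ has a neighbor $y'$ outside $N\cup\{v\}$ that is adjacent to all of $N'$. A vertex of $N'$ has at most one neighbor outside $N\cup\{v\}$, so $y=y'$. Thus $v$ and $y$ are both adjacent to all of $N$. Choose $u\in P$. Since $P$ is a clique, $\{v,y\}\cup(P\setminus\{u\})$ and $N\cup\{u\}$ are the sides of a $K_{s,t}$, a contradiction.

So each vertex of $Z$ is either in $S$ or within distance $2$ of $S$ in its family. A vertex of $S$ accounts for at most $t^2$ such vertices, and their entries are at most $4$ times its own.
\end{proof}

The lower bounds all come from one computation.

\begin{lemma}\label{lem:layers}
Let $H$ be a graph whose vertex set is partitioned into layers $V_0,\dots,V_h$, with edges only inside layers and between consecutive layers. Suppose that each $H[V_i]$ has average degree $d$. Suppose also that for $i<h$, each vertex of $V_i$ has $D$ neighbors in $V_{i+1}$ and each vertex of $V_{i+1}$ has $p$ neighbors in $V_i$. Then
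\[
\lambda_1(H)\geq d+2\sqrt{pD}\cos\frac{\pi}{h+2}.
\]
\end{lemma}

\begin{proof}
The quotient matrix of the partition is tridiagonal of order $h+1$, with $d$ on the diagonal, $D$ above it, and $p$ below it. The right side is its largest eigenvalue, which is at most $\lambda_1(H)$ by interlacing \cite{Haemers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kst}]
For the upper bound, fix $n$. Among the graphs in $\mathcal{M}_{s,t}$ with maximum degree at most $\Delta$ and at most $n$ vertices, let $G$ have the largest spectral radius. We may take $G$ to be connected, and it is extremal. If $s=t=3$, use choice (ii). Otherwise $t\neq3$, and we use choice (iii) and Lemma \ref{lem:family}. In both cases Proposition \ref{prop:main} gives
\[
(\lambda-\lambda^*)\|V\|\leq\Big(\frac Ca-\frac12\Big)\|S\|<0 .
\]
Since $n$ is arbitrary, the upper bound follows.

Now suppose that $p$ and $t$ divide $D$. We build layers $V_0,\dots,V_h$, each a disjoint union of copies of $K_t$, starting with a single copy as $V_0$. For each copy $Q$ in $V_i$ with $i<h$, repeat a list of its vertices $D/t$ times, and cut the resulting sequence into $D/p$ blocks of length $p$. Since $p\leq t$, each block consists of distinct vertices. For each block, add to $V_{i+1}$ a new $K_t$ completely joined to that block.

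Every degree is at most $p+(t-1)+D=\Delta$. The graph is obtained by gluing cliques of size at most $s+t-1$ along cliques of size $s-1$. Since $K_{s,t}$ is $s$-connected and has $s+t$ vertices, it is not a minor of this graph. Lemma \ref{lem:layers} with $d=t-1$ and $h\to\infty$ gives $\lambda(\mathcal{M}_{s,t},\Delta)\geq\lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}(a)]
Proposition \ref{prop:main} with $\Pi=\emptyset$ gives $\lambda\leq\lambda^*+C/a$ for all $t\geq s\geq2$. The construction above also works for all such $s$ and $t$, after we decrease $\Delta$ by less than $pt$ to get the divisibility.
\end{proof}

The exact bound omits $(s,t)=(2,3)$ because the analogue of choice (ii) does not work there. A new vertex can be joined to two consecutive path vertices of a fan without creating a $K_{2,3}$ minor, so the claim in the proof of Lemma \ref{lem:local} breaks down.

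\section{Planar and outerplanar graphs}\label{sec:planar}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Planar graphs have no $K_{3,3}$ minor, so the upper bound is the case $s=t=3$ of Theorem \ref{thm:Kst}.

For the lower bound let $D=\Delta-4$, which is even. Let $V_0$ be a path on $D$ vertices. For $i<h$, split each path in $V_i$ into $D/2$ pairs of consecutive vertices. For each pair, add to $V_{i+1}$ a new path on $D$ vertices completely joined to that pair.

Each step glues the join of $K_2$ and a path, which is planar, along an edge. So the graph is planar, and its degrees are at most $2+2+D=\Delta$. Apply Lemma \ref{lem:layers} with $p=2$ and $d=2-2/D$, and let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}(b)]
Outerplanar graphs have no $K_{2,3}$ minor, so the upper bound follows from part (a).

For the lower bound let $D=\Delta-3$ and let $V_0$ be a path on $D$ vertices. For each vertex of $V_i$ with $i<h$, add to $V_{i+1}$ a new path on $D$ vertices completely joined to it. Every block of this graph is an edge or a fan, so the graph is outerplanar. Its degrees are at most $\Delta$. Apply Lemma \ref{lem:layers} with $p=1$ and $d=2-2/D$, and let $h\to\infty$.
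\end{proof}

\section{Graphs on surfaces}\label{sec:surfaces}
By Euler's formula, a bipartite graph in $\mathcal{S}_g$ with $n\geq3$ vertices has at most $2n-4+2g$ edges. In particular, no graph in $\mathcal{S}_g$ has a $K_{3,2g+3}$ minor. We use the notation of Section \ref{sec:Kst} with $s=3$ and $t=2g+3$. A vertex may now have more than two siblings, but such vertices carry little weight.

\begin{lemma}\label{lem:surface}
Let $G\in\mathcal{S}_g$ be connected with maximum degree at most $\Delta$, and let $T$ be the set of vertices with at least three siblings. Then $\|T\|\leq Ca^{-2}\|V\|$.
\end{lemma}

\begin{proof}
Fix $\tau>0$. Let $T_\tau$ be the set of vertices of $T$ with entry in $[\tau,2\tau)$, and suppose that it is nonempty. Greedily choose $k\geq|T_\tau|/t^2$ of its vertices at pairwise distance at least $3$ in the graph of sibling edges. Taking three siblings of each gives $k$ disjoint stars, all of whose entries are less than $8\tau$.

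The set $K=\{v:\x_v\geq a\tau/2\}$ contains the parents of these stars and is disjoint from the stars. Join each leaf to its center and to its two parents. This gives a bipartite subgraph of $G$ with $9k$ edges and at most $4k+|K|$ vertices. Hence $k\leq2|K|+2g\leq(2g+2)|K|$.

So $|T_\tau|\leq C|\{v:\x_v\geq a\tau/2\}|$ for every $\tau>0$. Multiply by $4\tau^2$ and sum over $\tau=2^j$ with $j\in\mathbb{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}(c)]
The lower bound follows from Theorem \ref{thm:planar}, applied with $\Delta$ or $\Delta-1$. For the upper bound we may assume that $G$ is connected. Here $\lambda^*=t-1+4a$, so Proposition \ref{prop:main} with $\Pi=\emptyset$ gives
\[
\lambda\|V\|\leq\Big(4a+\frac Ca\Big)\|V\|+\sum_{v\in V}\sigma(v)\x_v^2\leq\Big(4a+2+\frac Ca\Big)\|V\|+t\|T\|.
\]
Since $4a\leq\sqrt{8\Delta}$, Lemma \ref{lem:surface} completes the proof.
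\end{proof}

\end{document}
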